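# A short proof of the central limit theorem for eigenvalues in a spiked population model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Yao showed that the sample eigenvalues produced by a non-critical population spike fluctuate jointly like the eigenvalues of a small Gaussian matrix. We give a short proof in the full generality of their theorem: real or complex data with four moments, upper or lower spikes, and arbitrary multiplicities. From random matrix theory we use only the Marčenko–Pastur and Bai–Yin theorems for the model without spikes. The rest follows from one Schur complement identity and one variance inequality, with no truncation, moment combinatorics, martingales or contour integrals.

## 1. Introduction

Consider $n$ observations of a $p$-dimensional vector with i.i.d. standardized coordinates, where $p/n\to y\in(0,1)$. The empirical spectral distribution (ESD) of their sample covariance matrix approaches the Marčenko–Pastur law [16]

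$$F_y(\mathrm dx)=\frac{\sqrt{(x-a_y)(b_y-x)}}{2\pi xy}\,\mathrm dx,\qquad a_y=(1-\sqrt y)^2\le x\le b_y=(1+\sqrt y)^2 .$$

When fourth moments are finite, the extreme eigenvalues approach $a_y$ and $b_y$ [5].

Johnstone's *spiked population model* [14] moves a fixed number of population eigenvalues away from one. Baik, Ben Arous and Péché [6] discovered, for complex Gaussian data, that a spike creates an outlier once it exceeds $1+\sqrt y$. Baik and Silverstein [7] located the outliers for general data, and Paul [18] found Gaussian fluctuations for simple spikes and real Gaussian data. The general central limit theorem is due to Bai and Yao [4, Theorem 3.1].

The proof in [4] starts from the almost sure limits of [7]. It controls a bias by the CLT for linear spectral statistics [2], proves a CLT for sesquilinear forms by truncation and graph counting, and passes to the roots of a determinant by Skorokhod representation. The graph argument was extended in [21], and was replaced by a martingale argument by Baik and Silverstein in the appendix of [8]. The simplest complete account we know is that of Johnstone and Yang [15], for real data and simple upper spikes. It uses the martingale argument and treats the almost sure limit, tightness and eigenvector perturbation as separate steps.

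The proof given here has three parts.

- *Counting.* We count the eigenvalues above a deterministic threshold instead of solving for them. This gives their joint distribution function directly. No preliminary consistency or tightness result is needed, and multiple and lower spikes cost nothing extra.
- *Bias.* An error $o_P(n^{-1/2})$ in the normalized trace of the resolvent is enough. It follows from showing that two random variables are asymptotically uncorrelated, which replaces the use of [2].
- *Normality.* Deleting one observation gives a differential equation for the characteristic function of a quadratic form.

Each device has a history. The Schur complement reduction is that of [18, 4], and the counting formula is Haynsworth's [13]. Rescaling the block of a multiple root is classical in multivariate analysis; compare [1] and [22, Chapter 11]. The bias argument is a rate-free, second-moment form of fluctuation averaging [10], a method applied to spiked models in [11]. The differential equation method is that of Stein [19] and Tikhomirov [20]; see [12] for quadratic forms, and [9] for the general notion of a Stein coupling, of which ours is an instance. Our contribution is the short route through these ideas under four moments.

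Section 2 fixes the model and states the two results we quote. Section 3 presents the theorem, and Section 4 gives examples and a small extension. The proofs are in Section 5. They rely on two facts about quadratic forms, which are proved independently in Section 6.

## 2. Spiked population model and the null spectrum

Let $\xi\in\mathbb C^M$ and $\eta\in\mathbb C^p$ be independent centered vectors with finite fourth moments. The dimension $M$ and the law of $\xi$ are fixed. The coordinates of $\xi$ may be dependent, and $\Sigma=\mathbb E\xi\xi^*$. The coordinates of $\eta$ are i.i.d. with a fixed law of unit variance. From $n$ independent copies $(\xi_i,\eta_i)$ form

$$X_1=\frac{(\xi_1,\dots,\xi_n)}{\sqrt n},\qquad X_2=\frac{(\eta_1,\dots,\eta_n)}{\sqrt n},\qquad S_n=\begin{pmatrix}X_1X_1^*&X_1X_2^*\\ X_2X_1^*&X_2X_2^*\end{pmatrix}.$$

Write $S_{22}=X_2X_2^*$, and let $\lambda_{n,1}\ge\dots\ge\lambda_{n,p+M}$ be the eigenvalues of $S_n$. We assume $y_n=p/n\to y\in(0,1)$. Scalars added to matrices stand for multiples of the identity.

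We quote two classical results. Both concern only the unspiked block, and both are also used in [4] and [15].

**Theorem 2.1** ([16, 5]; see [3, Theorems 3.6 and 5.11] for complex entries). *In probability, the ESD of $S_{22}$ converges weakly to $F_y$, and its smallest and largest eigenvalues converge to $a_y$ and $b_y$.*

Fix an eigenvalue $\alpha>0$ of $\Sigma$ outside $[1-\sqrt y,1+\sqrt y]$, of multiplicity $m$. Set

$$\phi(\alpha)=\alpha+\frac{y\alpha}{\alpha-1},\qquad \lambda=\phi(\alpha),\qquad \kappa=\phi'(\alpha)=1-\frac{y}{(\alpha-1)^2}>0 .$$

Let $\phi_n$ be $\phi$ with $y_n$ in place of $y$, and let $t_n=\phi_n(\alpha)$. We have $\lambda>b_y$ for an upper spike and $0<\lambda<a_y$ for a lower spike.

For $t>0$ outside $[a_y,b_y]$, the limiting ESD of $X_2^*X_2$ has the transform

$$s(t)=\frac{1-y}{t}+y\int\frac{F_y(\mathrm dx)}{t-x}=\frac{t+1-y-\sqrt{(t-1-y)^2-4y}}{2t},$$

where the root has the sign of $t-1-y$. At $t=\phi(\alpha)$ the root equals $\alpha-1-y/(\alpha-1)$. Substituting, and then differentiating in $\alpha$, gives

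$$s(\lambda)=\frac1\alpha,\qquad -s'(\lambda)=\frac1{\alpha^2\kappa}.\tag{2.1}$$

## 3. Main results

### 3.1. A counting identity and a random sesquilinear form

For $t>0$ outside the spectrum of $S_{22}$, put

$$Q(t)=X_1(t-X_2^*X_2)^{-1}X_1^* .$$

Since $I+X_2^*(t-S_{22})^{-1}X_2=t(t-X_2^*X_2)^{-1}$, the Schur complement of $S_{22}-t$ in $S_n-t$ is $t(Q(t)-1)$. Let $N_+$ denote the number of positive eigenvalues. Block elimination and Sylvester's law of inertia give

$$N_+(S_n-t)=N_+(S_{22}-t)+N_+(Q(t)-1).\tag{3.1}$$

The same Schur complement, for a single row, computes the diagonal of a resolvent. Let $w^*$ be the $k$th row of a matrix $Y$, and let $Y'$ consist of the other rows. For $t>0$ outside the spectra of $YY^*$ and $Y'Y'^*$,

$$t\,[(t-YY^*)^{-1}]_{kk}\,\{1-w^*(t-Y'^*Y')^{-1}w\}=1.\tag{3.2}$$

Choose a compact interval $J$ which contains $[a_y,b_y]$ in its interior and does not contain $\lambda$. The event $\Omega=\{\operatorname{spec}S_{22}\subset J\}$ has probability tending to one. Define

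$$G=(t_n-X_2^*X_2)^{-1}\ \text{ on }\Omega,\qquad G=0\ \text{ otherwise},\qquad g=\frac1n\operatorname{tr}G .$$

For large $n$ we have $\|G\|\le C$. Here and below, $C$ denotes constants independent of $n$. The form that drives the fluctuations is

$$Z_n=\alpha\sqrt n\,(X_1GX_1^*-g\Sigma).$$

### 3.2. Limit distribution of the random matrices $Z_n$

As in [4, (3.13)], in the complex case we assume that the constant

$$\gamma=\lim_n\frac{\alpha^2}{n}\operatorname{tr}GG^{\mathrm T}\tag{3.3}$$

exists as a limit in probability. For real $\eta$ it equals $1/\kappa$, by Lemma 5.1(a). Proposition 4.1 shows that the assumption in fact always holds.

**Proposition 3.1.** *$Z_n$ converges weakly to a centered Gaussian Hermitian matrix $Z$, which is real for real data. For every Hermitian $H$,*

$$\operatorname{var}(\operatorname{tr}HZ)=\operatorname{var}(\xi_1^*H\xi_1)+(\kappa^{-1}-1)\,\mathbb E|\xi_2^*H\xi_1|^2+(\gamma-1)\,\mathbb E(\xi_2^*H\xi_1)^2.\tag{3.4}$$

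By polarization, (3.4) is equivalent to

$$\begin{aligned}\mathbb E Z_{ij}Z_{kl}={}&\mathbb E[\xi(i)\bar\xi(j)\xi(k)\bar\xi(l)]-\Sigma_{ij}\Sigma_{kl}+(\kappa^{-1}-1)\Sigma_{il}\Sigma_{kj}\\&+(\gamma-1)\,\mathbb E[\xi(i)\xi(k)]\,\mathbb E[\bar\xi(j)\bar\xi(l)].\end{aligned}\tag{3.5}$$

### 3.3. CLT for extreme eigenvalues

Let the columns of $U$ be an orthonormal basis of the $\alpha$-eigenspace of $\Sigma$. Let $\ell$ be the number of eigenvalues of $\Sigma$ larger than $\alpha$, counted with multiplicity. Put $\nu=0$ for an upper spike and $\nu=p$ for a lower spike.

**Theorem 3.1** (Bai and Yao). *The vector*

$$\big(\sqrt n\,[\lambda_{n,\nu+\ell+j}-\phi_n(\alpha)]\big)_{1\le j\le m}$$

*converges weakly to the vector of decreasingly ordered eigenvalues of $\kappa\,U^*ZU$.*

**Remark 1 (centering).** The statement in [4] is centered at $\phi(\alpha)$. Since $\phi_n(\alpha)-\phi(\alpha)=(y_n-y)\alpha/(\alpha-1)$, that centering is valid exactly when $\sqrt n(y_n-y)\to0$, and it then follows from Theorem 3.1. The need for $\phi_n$ in general is pointed out in [15].

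**Remark 2 (notation of [4]).** The matrix $I+A_n(t)$ of [4] is $t(t-X_2^*X_2)^{-1}$. With $m_3(\lambda)=\int x(\lambda-x)^{-2}F_y(\mathrm dx)$, we have $ym_3(\lambda)=-s(\lambda)-\lambda s'(\lambda)$. The objects of [4] are therefore

$$R=\frac\lambda\alpha Z,\qquad(\omega,\theta,\tau)=\frac{\lambda^2}{\alpha^2}\Big(1,\frac1\kappa,\gamma\Big),\qquad 1+ym_3(\lambda)\alpha=\frac{\lambda}{\alpha\kappa}.$$

So $\kappa U^*ZU=U^*RU/(1+ym_3(\lambda)\alpha)$ is the limit matrix of [4].

Formula (3.5) gives the covariance (3.9) of [4] in the real case, and the matrix $B_1+B_2+B_3$ of [4] in the complex case. Since $Z$ is Hermitian, it determines the whole law. It should replace the auxiliary matrices $B_{ja},B_{jb}$ printed in [4]. For independent circular Gaussian coordinates, those would give $\mathbb E|R_{12}|^2=\theta(\Sigma_{11}^2+\Sigma_{22}^2)/2$, whereas the correct value is $\theta\Sigma_{11}\Sigma_{22}$.

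## 4. Examples and an extension

### 4.1. Real variables

If $\alpha$ is simple with unit eigenvector $u$, the limit is normal with variance

$$2\alpha^2\kappa+\kappa^2\{\mathbb E(u^{\mathrm T}\xi)^4-3\alpha^2\}.$$

For Gaussian $\xi$ this is Paul's variance $2\alpha^2\kappa$. If $u^{\mathrm T}\xi=\pm\sqrt\alpha$, it is $2\alpha^2\kappa(1-\kappa)$, as in the binary example of [4].

For Gaussian $\xi$ and any multiplicity, $\kappa U^*ZU$ is a Gaussian orthogonal ensemble with off-diagonal variance $\alpha^2\kappa$.

### 4.2. Complex variables

The next result removes the extra hypothesis of the complex case. It is not needed to recover the theorem of [4]. A similar dependence on $\mathbb E\eta(1)^2$ is known for linear spectral statistics [17].

**Proposition 4.1.** *The limit (3.3) always exists. With $\rho=\mathbb E\eta(1)^2$, it equals $\gamma=\{1-|\rho|^2y/(\alpha-1)^2\}^{-1}$.*

## 5. Proofs of Propositions 3.1, 4.1 and Theorem 3.1

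We repeatedly use Lemma 6.1, conditionally on the matrix of the form. It says that the variance of a quadratic form in i.i.d. centered vectors is at most $C$ times the squared Hilbert–Schmidt norm of its matrix.

### 5.1. The null resolvent

**Lemma 5.1.**

(a) *In probability, $g\to1/\alpha$ and $n^{-1}\operatorname{tr}G^2\to1/(\alpha^2\kappa)$.*

(b) *In probability, $n^{-1}\sum_iG_{ii}^2\to1/\alpha^2$.*

(c) *$g=1/\alpha+o_P(n^{-1/2})$.*

**Proof.** (a) This follows from Theorem 2.1 and (2.1), because $t_n\to\lambda\notin J\cup\{0\}$.

(b) Let $S'=n^{-1}\sum_{i\ge2}\eta_i\eta_i^*$, to which Theorem 2.1 also applies. By (3.2) with $Y=X_2^*$, with probability tending to one,

$$t_nG_{11}\{1-n^{-1}\eta_1^*(t_n-S')^{-1}\eta_1\}=1 .$$

By Lemma 6.1 and Theorem 2.1, the expression in braces converges in probability to a constant. This constant is nonzero because $G_{11}$ is bounded. Hence $G_{11}$ converges to a constant, in probability and in $L^2$. The $G_{ii}$ are identically distributed, so that constant is $\lim\mathbb Eg=1/\alpha$, and (b) follows.

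(c) Write the rows of $X_2$ as $n^{-1/2}r_k^*$, and let $\langle\cdot\rangle$ denote the average over $1\le k\le p$. Define $G^k$ as $G$ was defined, with the same $t_n$ and $J$, but from $X_2$ with row $k$ deleted. In particular, its cutoff event involves only the remaining rows. Define $G^{12}$ likewise, deleting rows 1 and 2.

All these matrices have norm at most $C$. By Cauchy interlacing, all their cutoff events contain $\Omega$. Thus on $\Omega$ the differences $G-G^k$ and $G^1-G^{12}$ have rank at most one.

Put

$$\varepsilon_k=\frac{r_k^*G^kr_k-\operatorname{tr}G^k}{\sqrt n},\qquad \varepsilon_1'=\frac{r_1^*G^{12}r_1-\operatorname{tr}G^{12}}{\sqrt n}.$$

Lemma 6.1 gives $\mathbb E\varepsilon_k^2\le C$ and

$$\mathbb E(\varepsilon_1-\varepsilon_1')^2\le\frac Cn\,\mathbb E\|G^1-G^{12}\|_{\mathrm{HS}}^2\le C\Big(\frac1n+\mathbb P(\Omega^c)\Big)\to0 .$$

The variable $\varepsilon_1'$ does not involve $r_2$, while $\varepsilon_2$ has mean zero given all rows other than the second. So $\mathbb E\varepsilon_1'\varepsilon_2=0$, and therefore $\mathbb E\varepsilon_1\varepsilon_2\to0$. Since the rows are exchangeable,

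$$\mathbb E\langle\varepsilon_k\rangle^2\le C/p+|\mathbb E\varepsilon_1\varepsilon_2|\to0.\tag{5.1}$$

Now work on $\Omega$, and set

$$e_k=n^{-1}r_k^*G^kr_k-g=n^{-1/2}\varepsilon_k+O(n^{-1}).$$

Then $\langle e_k\rangle=o_P(n^{-1/2})$ by (5.1), and $\langle e_k^2\rangle=O_P(n^{-1})$. The numbers $\beta_k=t_n[(t_n-S_{22})^{-1}]_{kk}$ are bounded. By (3.2) with $Y=X_2$, they satisfy $(1-g)\beta_k=1+\beta_ke_k$. Using this twice,

$$(1-g)^2\beta_k=1-g+e_k+\beta_ke_k^2 .$$

Since $g\to1/\alpha\ne1$, averaging gives $\langle\beta_k\rangle=(1-g)^{-1}+o_P(n^{-1/2})$.

The spectrum of $X_2^*X_2$ is that of $S_{22}$ together with $n-p$ zeros, so $t_ng=1-y_n+y_n\langle\beta_k\rangle$. Dividing by $g$,

$$\phi_n(\alpha)=t_n=\frac1g+\frac{y_n}{1-g}+o_P(n^{-1/2})=\phi_n(1/g)+o_P(n^{-1/2}).$$

We know that $1/g\to\alpha$, and $\phi_n'$ is bounded away from zero near $\alpha$. The mean value theorem proves (c). $\square$

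### 5.2. Proof of Proposition 3.1

Fix a Hermitian $H$ and condition on $X_2$. Then

$$\operatorname{tr}HZ_n=\frac{\alpha}{\sqrt n}\sum_{i,j}G_{ij}\{\xi_j^*H\xi_i-\mathbb E\,\xi_j^*H\xi_i\}.$$

This is $n^{-1/2}$ times a centered real quadratic form in the vectors $(\Re\xi_i,\Im\xi_i)$, whose matrix has norm $\alpha\|G\|\|H\|\le C$. Terms with different index sets $\{i,j\}$ are uncorrelated. The conditional variance is therefore

$$\frac{\alpha^2}n\sum_iG_{ii}^2\operatorname{var}(\xi_1^*H\xi_1)+\frac{\alpha^2}n\sum_{i\ne j}\Big\{|G_{ij}|^2\,\mathbb E|\xi_2^*H\xi_1|^2+G_{ij}^2\,\mathbb E(\xi_2^*H\xi_1)^2\Big\}.$$

By Lemma 5.1(a), (b) and (3.3), it converges in probability to the right side of (3.4), which we call $V(H)$. Theorem 6.1 and bounded convergence give $\mathbb E\exp(\mathrm i\operatorname{tr}HZ_n)\to\exp(-V(H)/2)$. As $V$ is a quadratic form in $H$, Lévy's continuity theorem completes the proof. $\square$

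### 5.3. Proof of Theorem 3.1

Fix $z\in\mathbb R$ and let $t=t_n+zn^{-1/2}$. On $\Omega$, in operator norm,

$$(t-X_2^*X_2)^{-1}=G-zn^{-1/2}G^2+O(n^{-1}).$$

We have $\|X_1\|=O_P(1)$. Lemmas 6.1 and 5.1(a) give $X_1G^2X_1^*=\Sigma/(\alpha^2\kappa)+o_P(1)$. With Lemma 5.1(c), we obtain

$$\alpha(Q(t)-1)=\Sigma-\alpha+\frac1{\sqrt n}\Big\{Z_n-\frac z{\alpha\kappa}\Sigma+o_P(1)\Big\}.$$

Complete $U$ to a unitary matrix $(U,U_\perp)$ and put $P=(n^{1/4}U,U_\perp)$. Since $\Sigma U=\alpha U$ and $Z_n$ is tight,

$$\alpha P^*(Q(t)-1)P=\begin{pmatrix}U^*Z_nU-z/\kappa&0\\0&U_\perp^*\Sigma U_\perp-\alpha\end{pmatrix}+o_P(1).\tag{5.2}$$

The left side has as many positive eigenvalues as $Q(t)-1$. The lower block on the right is invertible and has $\ell$ positive eigenvalues.

Let $\mu_1\ge\dots\ge\mu_m$ be the eigenvalues of $\kappa U^*ZU$. Choose $z_1,\dots,z_m$ outside the countable set of atoms of their laws. On $\Omega$ and for large $n$, we have $N_+(S_{22}-t)=\nu$ at each $t=t_n+z_jn^{-1/2}$. So (3.1) gives

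$$\sqrt n(\lambda_{n,\nu+\ell+j}-t_n)>z_j\iff N_+\big(Q(t_n+z_jn^{-1/2})-1\big)\ge\ell+j .$$

By Proposition 3.1, the $m$ matrices (5.2) with $z=z_1,\dots,z_m$ converge jointly in law. The $j$th limit is almost surely invertible and has $\ell+\#\{i:\mu_i>z_j\}$ positive eigenvalues. Since $N_+$ is continuous at invertible Hermitian matrices,

$$\mathbb P\big(\sqrt n(\lambda_{n,\nu+\ell+j}-t_n)>z_j\text{ for all }j\big)\to\mathbb P(\mu_j>z_j\text{ for all }j).$$

This is the asserted weak convergence. $\square$

### 5.4. Proof of Proposition 4.1

Keep the notation of Section 5.1. Note that $G^{\mathrm T}=\bar G$, and put $f=n^{-1}\operatorname{tr}\bar GG$. On $\Omega$, the identity $t_nG=I+GX_2^*X_2$ gives

$$t_nf=g+y_n\langle n^{-1}r_k^*\bar GGr_k\rangle .$$

The Sherman–Morrison formula gives $G=G^k+n^{-1}\beta_kG^kr_kr_k^*G^k$ and $Gr_k=\beta_kG^kr_k$. Moreover, $\beta_k\to\beta=\alpha/(\alpha-1)$ in probability. Hence, by Lemma 6.1,

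$$\frac{r_k^*\bar GGr_k}n=\beta_k\frac{r_k^*\bar G^kG^kr_k}n+\beta_k^2\,\frac{r_k^*\bar G^k\bar r_k}n\,\frac{r_k^{\mathrm T}\bar G^kG^kr_k}n=\Big(\beta+\frac{\beta^2|\rho|^2}\alpha\Big)f+o_P(1).$$

The errors are identically distributed in $k$. They are also bounded in $L^2$, since the left side is at most $C|r_k|^2/n$ in modulus. So their average is $o_P(1)$. Using $\lambda-y\beta=\alpha$, we get

$$\alpha\{1-|\rho|^2y/(\alpha-1)^2\}f=1/\alpha+o_P(1).\qquad\square$$

## 6. A CLT for random quadratic forms

Let $\zeta_1,\dots,\zeta_n$ be i.i.d. centered vectors in $\mathbb R^d$, with a fixed law having finite fourth moments and covariance $\Gamma$. Stack them into $\zeta\in\mathbb R^{nd}$, and divide each $nd\times nd$ matrix $B$ into $d\times d$ blocks $B_{jk}$. Bilinear and sesquilinear forms in complex vectors fit this setting after separating real and imaginary parts.

**Lemma 6.1.** *For every deterministic complex matrix $B$,*

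$$\mathbb E|\zeta^{\mathrm T}B\zeta-\mathbb E\zeta^{\mathrm T}B\zeta|^2\le C\|B\|_{\mathrm{HS}}^2 .$$

**Proof.** The centered form is the sum of the variables $\zeta_j^{\mathrm T}B_{jj}\zeta_j-\mathbb E\zeta_j^{\mathrm T}B_{jj}\zeta_j$ and, for $j<k$, $\zeta_j^{\mathrm T}(B_{jk}+B_{kj}^{\mathrm T})\zeta_k$. These are orthogonal in $L^2$. Their second moments are at most $C\|B_{jj}\|_{\mathrm{HS}}^2$ and $C(\|B_{jk}\|_{\mathrm{HS}}^2+\|B_{kj}\|_{\mathrm{HS}}^2)$, respectively. $\square$

**Theorem 6.1.** *For real symmetric $B$, let $T=n^{-1/2}(\zeta^{\mathrm T}B\zeta-\mathbb E\zeta^{\mathrm T}B\zeta)$ and $\sigma^2=\mathbb ET^2$. For every $L>0$ and $u\in\mathbb R$,*

$$\sup_{\|B\|\le L}\big|\mathbb Ee^{\mathrm iuT}-e^{-u^2\sigma^2/2}\big|\to0\qquad(n\to\infty).$$

**Proof.** All estimates are uniform in $\|B\|\le L$, in $j$, and in bounded $u$. Let $\mathbb E_j$ denote integration over $\zeta_j$ alone, and define

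$$h_j=\zeta_j^{\mathrm T}B_{jj}\zeta_j-\mathbb E\zeta_j^{\mathrm T}B_{jj}\zeta_j,\qquad v_j=\sum_{k\ne j}B_{jk}\zeta_k,$$

$$a_j=h_j+\zeta_j^{\mathrm T}v_j,\qquad b_j=h_j+2\zeta_j^{\mathrm T}v_j .$$

Then $T=n^{-1/2}\sum_ja_j$ and $\mathbb E_ja_j=0$. Neither $v_j$ nor $T_j=T-n^{-1/2}b_j$ involves $\zeta_j$. With the bounded vectors $c_j=\mathbb E[h_j\zeta_j]$, set

$$w_j=\mathbb E_j[a_jb_j]=\mathbb Eh_j^2+3c_j^{\mathrm T}v_j+2v_j^{\mathrm T}\Gamma v_j,\qquad W=\frac1n\sum_jw_j .$$

The quadratic form $|v_j|^2$ has rank at most $d$ and bounded norm, so Lemma 6.1 gives $\mathbb E|v_j|^4\le C$. Thus $w_j$ is bounded in $L^2$ and, by independence, $\zeta_j^{\mathrm T}v_j$ is bounded in $L^4$. Since $|h_j|\le C(1+|\zeta_j|^2)$, the variables $a_j^2$ and $b_j^2$ are uniformly integrable.

Using $\mathbb E_ja_j=0$, we obtain

$$\begin{aligned}\mathbb E[Te^{\mathrm iuT}]&=\frac1{\sqrt n}\sum_j\mathbb E\big[a_je^{\mathrm iuT_j}(e^{\mathrm iub_j/\sqrt n}-1)\big]\\&=\frac{\mathrm iu}n\sum_j\mathbb E[w_je^{\mathrm iuT_j}]+o(1)\\&=\mathrm iu\,\mathbb E[We^{\mathrm iuT}]+o(1).\end{aligned}\tag{6.1}$$

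By Taylor's formula, the error in the second line is at most $C\max_j\mathbb E[|a_jb_j|\min(1,|b_j|/\sqrt n)]$, which tends to zero by uniform integrability. The additional error in the third line is at most $Cn^{-1/2}\max_j\mathbb E|w_jb_j|=O(n^{-1/2})$.

It remains to replace $W$ by $\sigma^2$. Its mean is exactly

$$\mathbb EW=n^{-1/2}\sum_j\mathbb E[a_j(T-T_j)]=\mathbb ET^2=\sigma^2 .$$

Let $B_0$ be $B$ with its diagonal blocks set to zero, so that $\|B_0\|\le2L$. Stack the $c_j$ into a vector $c$, so that $|c|^2\le Cn$. Then

$$nW=\sum_j\mathbb Eh_j^2+3c^{\mathrm T}B_0\zeta+2\zeta^{\mathrm T}B_0(I_n\otimes\Gamma)B_0\zeta .$$

The linear term has variance $O(n)$. So does the quadratic term, by Lemma 6.1. Hence $\operatorname{var}W=O(1/n)$.

By (6.1), the function $\psi(u)=\mathbb Ee^{\mathrm iuT}$ therefore satisfies

$$\psi'(u)=-u\sigma^2\psi(u)+o(1).$$

Lemma 6.1 shows that $\sigma^2$ is bounded. Integrating the derivative of $e^{u^2\sigma^2/2}\psi(u)$ from $0$, where $\psi(0)=1$, finishes the proof. $\square$

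## References

[1] T. W. Anderson. Asymptotic theory for principal component analysis. *Ann. Math. Statist.* **34** (1963) 122–148.

[2] Z. D. Bai and J. W. Silverstein. CLT for linear spectral statistics of large-dimensional sample covariance matrices. *Ann. Probab.* **32** (2004) 553–605.

[3] Z. D. Bai and J. W. Silverstein. *Spectral Analysis of Large Dimensional Random Matrices*, 2nd edition. Springer, 2010.

[4] Z. D. Bai and J.-F. Yao. Central limit theorems for eigenvalues in a spiked population model. *Ann. Inst. H. Poincaré Probab. Statist.* **44** (2008) 447–474.

[5] Z. D. Bai and Y. Q. Yin. Limit of the smallest eigenvalue of a large dimensional sample covariance matrix. *Ann. Probab.* **21** (1993) 1275–1294.

[6] J. Baik, G. Ben Arous and S. Péché. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. *Ann. Probab.* **33** (2005) 1643–1697.

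[7] J. Baik and J. W. Silverstein. Eigenvalues of large sample covariance matrices of spiked population models. *J. Multivariate Anal.* **97** (2006) 1382–1408.

[8] M. Capitaine, C. Donati-Martin and D. Féral. The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations. *Ann. Probab.* **37** (2009) 1–47.

[9] L. H. Y. Chen and A. Röllin. Stein couplings for normal approximation. arXiv:1003.6039, 2010.

[10] L. Erdős, A. Knowles, H.-T. Yau and J. Yin. The local semicircle law for a general class of random matrices. *Electron. J. Probab.* **18** (2013), no. 59.

[11] Z. Fan, I. M. Johnstone and Y. Sun. Spiked covariances and principal components analysis in high-dimensional random effects models. arXiv:1806.09529, 2018.

[12] F. Götze and A. N. Tikhomirov. Asymptotic distribution of quadratic forms. *Ann. Probab.* **27** (1999) 1072–1098.

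[13] E. V. Haynsworth. Determination of the inertia of a partitioned Hermitian matrix. *Linear Algebra Appl.* **1** (1968) 73–81.

[14] I. M. Johnstone. On the distribution of the largest eigenvalue in principal components analysis. *Ann. Statist.* **29** (2001) 295–327.

[15] I. M. Johnstone and J. Yang. Notes on asymptotics of sample eigenstructure for spiked covariance models with non-Gaussian data. arXiv:1810.10427, 2018.

[16] V. A. Marčenko and L. A. Pastur. Distribution of eigenvalues for some sets of random matrices. *Math. USSR-Sb.* **1** (1967) 457–483.

[17] J. Najim and J. Yao. Gaussian fluctuations for linear spectral statistics of large random covariance matrices. *Ann. Appl. Probab.* **26** (2016) 1837–1887.

[18] D. Paul. Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. *Statist. Sinica* **17** (2007) 1617–1642.

[19] C. Stein. A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* **2** (1972) 583–602.

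[20] A. N. Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* **25** (1980) 790–809.

[21] Q. Wang, Z. Su and J. Yao. Joint CLT for several random sesquilinear forms with applications to large-dimensional spiked population models. *Electron. J. Probab.* **19** (2014), no. 103.

[22] J. Yao, S. Zheng and Z. D. Bai. *Large Sample Covariance Matrices and High-Dimensional Data Analysis*. Cambridge Univ. Press, 2015.
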